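\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}

\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\DD{\mathbb D}
\def\CC{\mathbb C}
\def\eps{\varepsilon}

\title[Regularity of the Lempert and Green functions]{Sharp Lipschitz and H\"older estimates for the Lempert and Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32U35.}

\keywords{Lempert function, Kobayashi--Royden metric, pluricomplex Green function, Dini-smooth boundary, Hopf lemma.}

\begin{document}

\begin{abstract}
The Lempert function and the Kobayashi--Royden metric of every bounded pseudoconvex domain with Dini-smooth boundary are shown to be locally Lipschitz. A question of Nikolov, Pflug and Thomas on Lipschitzness of the Green function in its pole is answered in the negative: the critical H\"older exponent in $\CC^n$ is $1/n$.
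\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $\DD$ is the unit disc, $D$ is a bounded domain in $\CC^n$, and $\delta=\dist(\cdot,\partial D)$. The Lempert function and the Kobayashi--Royden metric of $D$ are
$$l_D(z,w)=\inf\{\alpha\in[0,1):\exists\varphi\in\mathcal O(\DD,D),\ \varphi(0)=z,\ \varphi(\alpha)=w\},$$
$$\kappa_D(z;X)=\inf\{\alpha\ge0:\exists\varphi\in\mathcal O(\DD,D),\ \varphi(0)=z,\ \alpha\varphi'(0)=X\}.$$
The Kobayashi--Buseman metric $\hat\kappa_D(z;\cdot)$ is the largest seminorm below $\kappa_D(z;\cdot)$.

On smooth strongly convex domains, $l_D$ and $\kappa_D$ are smooth for $z\ne w$ and $X\neq0$, by Lempert \cite{Lem}. Without convexity, the basic regularity theorem is due to Nikolov, Pflug and Thomas (\cite{NPT}, Proposition 1). They assume that $K\Subset D$ satisfies
\begin{equation}\label{npt}
\sup_{z\in K,\,w\in D}\frac{1-l_D(z,w)}{\delta(w)}<\infty,
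\end{equation}
and obtain Lipschitz estimates for $l_D$ on $K\times D$ and for $\kappa_D$ over $K$. Condition (\ref{npt}) holds whenever
\begin{equation}\label{exh}
\text{there are $u\in PSH(D)$ and $C>0$ with }-C\delta\le u<0,
\end{equation}
and so on strongly pseudoconvex domains. It can fail on smooth weakly pseudoconvex domains. For these, the method of \cite{NPT} gives only a H\"older exponent, which may be arbitrarily small (Remark A(a) below). We know of no better general result.

Our main result removes the assumption (\ref{npt}) for all smooth pseudoconvex domains. Let $\omega$ be a concave modulus of continuity. We call $\partial D$ \textit{$C^{1,\omega}$-smooth} if it is $C^1$-smooth and its inner unit normal $\nu$ satisfies $\|\nu(p)-\nu(q)\|\le C\omega(\|p-q\|)$. It is \textit{Dini-smooth} if this holds for some $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$, for instance if it is $C^{1,\eps}$-smooth.\footnote{All five propositions are proved in Section 2.}

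\begin{proposition}\label{main}
Let $D$ be a bounded pseudoconvex domain with Dini-smooth boundary and let $K\Subset D$. Then there is a $C>0$ such that for $z,z'\in K$, $w\in D$ and $X,Y\in\CC^n$,

{\rm(i)} $|l_D(z,w)-l_D(z',w)|\le C\|z-z'\|$;

{\rm(ii)} $|\kappa_D(z;X)-\kappa_D(z';Y)|\le C((\|X\|+\|Y\|)\|z-z'\|+\|X-Y\|)$, and the same holds for $\hat\kappa_D$.

In particular, $l_D$ is locally Lipschitz on $D\times D$.
\end{proposition}

\noindent{\bf Remark A.} (a) Consider a worm domain of Diederich and Forn\ae ss \cite{DF},
$$D=\{z\in\CC^2:|z_1-e^{i\log|z_2|^2}|^2<1-\eta(\log|z_2|^2)\},$$
where $\eta=0$ on $[-\beta\pi/2,\beta\pi/2]$ and $\beta>0$ is arbitrary. It is smooth and pseudoconvex, so Proposition \ref{main} applies. The map $\varphi(\zeta)=(\zeta^{1+\beta},\zeta^{-i\beta/2})$ sends the disc $|\zeta-1/2|<1/2$ into $D$, because $z_1e^{-i\log|z_2|^2}=|\zeta|^\beta\zeta$ along it. For $0<t<1/2$,
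$$1-l_D(\varphi(1/2),\varphi(t))\ge2t,\qquad\delta(\varphi(t))\le t^{1+\beta}.$$
Thus (\ref{npt}) fails if $\varphi(1/2)\in K$, even with $\delta^\alpha$ in place of $\delta$ for any $\alpha>1/(1+\beta)$. By \cite{NPT}, Corollary 2, $l_D$ is then not Lipschitz on $K\times D$. So in (i) the varying points must stay in a compact set.

(b) Without pseudoconvexity even continuity fails. Take a smooth bounded domain $D$ with $\DD^2\subset D\subset\DD\times\CC$ and $(0,1)\in D$, such that $|z_2|<1$ on $D\cap\{|z_1|=1/2\}$. Then $\kappa_D((0,t);(1,0))=1$ for $0<t<1$. If $\varphi\in\mathcal O(\DD,D)$, $\varphi_1(0)=0$ and $\varphi_1'(0)$ is close to $1$, then the component of $\{|\varphi_1|<1/2\}$ containing $0$ is relatively compact in $\DD$. The maximum principle gives $|\varphi_2(0)|<1$. Hence $\kappa_D((0,t);(1,0))$ jumps at $t=1$.
\smallskip

The smoothness assumption is sharp on the logarithmic scale. If $\omega(t)=|\log t|^{-a}$ near $0$, then Proposition \ref{main} applies for $a>1$, and its conclusion can fail for $a=1$.

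\begin{proposition}\label{ex1}
There is a bounded pseudoconvex balanced domain $D\subset\CC^2$ with $C^{1,\omega}$-smooth boundary, where $\omega(t)=1/|\log t|$ near $0$, such that neither $l_D(0,\cdot)$ nor $\kappa_D(0;\cdot)$ is locally Lipschitz.
\end{proposition}

Condition (\ref{npt}) says that, for discs $\varphi$ centered in $K$, the minimum of $\delta\circ\varphi$ on $|\zeta|\le r$ is at least $c(1-r)$. We deduce Proposition \ref{main} from the following Hopf-type lemma, in which a geometric mean replaces the minimum.

\begin{proposition}\label{hopf}
Let $D$ be as in Proposition \ref{main}. There is a $c>0$ such that for every $\varphi\in\mathcal O(\DD,D)$ and $r\in(0,1)$, with $d=\delta(\varphi(0))$,
$$\exp\left(\frac1{2\pi}\int_0^{2\pi}\log\delta(\varphi(re^{i\theta}))\,d\theta\right)\ge\frac{c\,d}{1+|\log d|}\,(1-r).$$
\end{proposition}

An estimate in the opposite direction, for arithmetic means over small circles in $C^3$-smooth pseudoconvex domains, was recently obtained by Edigarian \cite{Edi}.

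We turn to the pluricomplex Green function with pole $z$,
$$g_D(z,w)=\sup\{u(w):u\in PSH(D),\ u<0,\ u\le\log\|\cdot-z\|+O(1)\},$$
and put $\tilde g_D=\exp g_D$. Under (\ref{exh}), $\tilde g_D$ is Lipschitz on $K\times D$ for every $K\Subset D$ (\cite{NPT}, Proposition 7). It is asked in \cite{NPT} whether it is also Lipschitz on $D\times K$. The next two propositions show that this is false for every $n\ge2$, and determine the critical H\"older exponent.

\begin{proposition}\label{green}
Let $D\subset\CC^n$ be a bounded domain satisfying {\rm(\ref{exh})} and let $K\Subset D$. There is a $C>0$ such that for $z,z'\in D$ and $w,w'\in K$ with $t=\|z-z'\|+\|w-w'\|>0$,
$$|\tilde g_D(z,w)-\tilde g_D(z',w')|\le Ct^{1/n}(1+|\log t|)^{1-1/n}.$$
\end{proposition}

\begin{proposition}\label{ex2}
For every $n\ge2$ there are a bounded domain $D\subset\CC^n$ satisfying {\rm(\ref{exh})}, with $0\in D$, and points $a_j\to\partial D$ such that
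$$|g_D(a_j,0)|/\delta(a_j)^\alpha\to\infty\quad\text{for all }\alpha>1/n.$$
The function $\tilde g_D(\cdot,0)$ is not H\"older continuous on $D$ with any exponent larger than $1/n$.
\end{proposition}

\noindent{\bf Remark B.} (a) Upper bounds for $|g_D(z,w)|$ as $z\to\partial D$ were found by Diederich and Herbort \cite{DH}, Herbort \cite{Her} and B\l ocki \cite{Blo2}; see also \cite{Che}. The exponent $1/n$ occurs in \cite{Blo2}, Section 5. Proposition \ref{green} extends the argument of Herbort and B\l ocki from a rate of decay to a modulus of continuity. Proposition \ref{ex2} shows that under (\ref{exh}) the exponent is optimal even for the rate of decay.

(b) We do not know whether $\tilde g_D$ is locally Lipschitz on all the domains of Proposition \ref{main}. Nor do we know whether that proposition holds for some non-Dini modulus, or whether the logarithm in Proposition \ref{green} is needed.

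\section{Proofs}

The letters $c$ and $C$ stand for positive constants which may change from line to line.
\smallskip

{\it Proof of Proposition \ref{main}.} We use Proposition \ref{hopf}, which is proved independently below. As in \cite{NPT}, we shrink a disc and then perturb it. Here the perturbation is weighted by an outer function.

We claim that there is a $\Lambda>0$ with the following property. For any $\varphi\in\mathcal O(\DD,D)$ with $\varphi(0)\in K$ and any $r\in(0,1)$, there is a $P\in\mathcal O(\DD)$ with
\begin{equation}\label{P}
P(0)=1,\quad P'(0)=0,\quad(1-r)|P(\zeta)|<\Lambda\,\delta(\varphi(r\zeta)),\quad\zeta\in\DD.
\end{equation}
Let $F\in\mathcal O(\DD)$ be such that $\log|F|$ is the Poisson integral of $\log\delta(\varphi(r\,\cdot))$. Since $-\log\delta\in PSH(D)$, we have $|F(\zeta)|\le\delta(\varphi(r\zeta))$ on $\DD$. By the Schwarz lemma there are $a_0\in(0,1/2)$ and $K'\Subset D$, independent of $\varphi$, with $\varphi(a_0\overline\DD)\subset K'$. For $|a|\le a_0$ put
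$$m(\zeta)=\frac{\zeta+a}{1+\bar a\zeta},\qquad s=\frac{r+|a|}{1+r|a|}.$$
Then $1-s\ge(1-r)/3$, and $|m(\zeta)|<1/r$ for $|\zeta|<1/s$. So $\zeta\mapsto\varphi(rm(\zeta/s))$ is a disc in $D$ centered in $K'$. The geometric mean of $\delta$ along its circle of radius $s$ equals $|F(a)|$. Proposition \ref{hopf} therefore gives $|1/F|\le C/(1-r)$ on $a_0\overline\DD$. By the Cauchy estimates, the first order Taylor polynomial $q$ of $1/F$ at $0$ satisfies $|q|\le C/(1-r)$ on $\DD$. Now $P=qF$ satisfies (\ref{P}).

It follows that, for $h\in\mathcal O(\DD,\CC^n)$,
\begin{equation}\label{pert}
\psi=\varphi(r\,\cdot)+Ph\in\mathcal O(\DD,D)\quad\text{if}\quad\sup_\DD\|h\|\le(1-r)/\Lambda.
\end{equation}

(i) Let $t=\Lambda\|z-z'\|>0$, $\alpha=l_D(z,w)+2t$, $r=1-t/\alpha\in[1/2,1)$ and $\beta=\alpha/r$. If $\beta<1$, choose $\varphi$ with $\varphi(0)=z$, $\varphi(\alpha)=w$, and apply (\ref{pert}) to
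$$h(\zeta)=\frac{z'-z}{\beta}\cdot\frac{\beta-\zeta}{1-\beta\zeta}.$$
Then $\psi(0)=z'$ and $\psi(\beta)=w$, so $l_D(z',w)\le\beta$. This inequality is trivial if $\beta\ge1$. Since $\beta=\alpha+t/r\le l_D(z,w)+4t$, we get (i) by exchanging $z$ and $z'$.

(ii) Let $t=\Lambda\|X-Y\|>0$, $\alpha=\kappa_D(z;X)+2t$ and $r=1-t/\alpha$. Choose $\varphi$ with $\varphi(0)=z$, $\alpha\varphi'(0)=X$, and take $h(\zeta)=r\zeta(Y-X)/\alpha$. Then $\psi(0)=z$ and $\psi'(0)=rY/\alpha$. Hence
$$\kappa_D(z;Y)\le\alpha/r\le\kappa_D(z;X)+4\Lambda\|X-Y\|.$$
Next, the choice $h=z'-z$, $r=1-\Lambda\|z-z'\|$ gives
$$(1-\Lambda\|z-z'\|)\,\kappa_D(z';X)\le\kappa_D(z;X),$$
which is trivial when $r\le0$. The last inequality passes to $\hat\kappa_D$ by its definition. Since $\hat\kappa_D(z;\cdot)$ is a seminorm and $\hat\kappa_D(z;X)\le\kappa_D(z;X)\le\|X\|/\delta(z)$, both assertions of (ii) follow.\qed
\smallskip

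{\it Proof of Proposition \ref{ex1}.} For $\lambda=x+iy$ and $r=|\lambda|$, let
$$v(\lambda)=x\log(1/r)+2r,\qquad v(0)=0.$$
This function is continuous, and $\Delta v=2(r-x)/r^2\ge0$ off the origin. So it is subharmonic on $\CC$. For a large $A$, take a regularized maximum of $v$ and $A\log r$ on $\{1/2<r<2\}$. This produces a subharmonic function $\tilde v$, smooth off $0$, which equals $v$ for $r\le1/2$ and $A\log r$ for $r\ge2$. Put
$$h(z)=|z_2|\exp(\tilde v(z_1/z_2)/A),\qquad h(z_1,0)=|z_1|.$$
Then $D=\{h<1\}$ is a bounded pseudoconvex balanced domain, so $l_D(0,\cdot)$ and $\kappa_D(0;\cdot)$ coincide with $h$ (see \cite{JP}). They are not locally Lipschitz, since $(h(x,1/2)-h(0,1/2))/x\to\infty$ as $x\downarrow0$.

The boundary is $C^\infty$-smooth off the circle $\{0\}\times\partial\DD$. Near this circle we use the smooth coordinates $\lambda=z_1/z_2$, $s=-A\log|z_2|$ and $\arg z_2$, in which $D=\{v(\lambda)<s\}$. We have $\nabla v=(\log(1/r),0)+O(1)$ and $\nabla^2v=O(1/r)$. So for small $r>0$ the unit normal $N(\lambda)$ to the graph of $v$ satisfies
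$$N=(1,0,0)+O(\omega(r)),\qquad\nabla N=O(\omega(r)/r).$$
Near $0$, $v$ is strictly increasing in $x$. Thus its graph has the form $x=f(y,s)$, where $f$ is continuous, is smooth off the origin, and has gradient tending to $0$ there. Hence the graph is $C^1$-smooth.

Finally, let $|\lambda'|\le|\lambda|=r$ and $t=|\lambda-\lambda'|$. Then $\|N(\lambda)-N(\lambda')\|\le C\omega(t)$. For $t\ge r/2$ this follows from the first estimate above. For $t<r/2$ it follows from the second one and $t\omega(r)/r\le\omega(t)$.\qed
\smallskip

{\it Proof of Proposition \ref{hopf}.} All constants in this proof are independent of $\varphi$.

{\it Step 1. There is a $U\in C^\infty(D)\cap PSH(D)$ such that $U+\log\delta$ is bounded and, near $\partial D$, the function $\rho=e^{-U}$ satisfies
\begin{equation}\label{rho}
\nabla\rho(z)=\nu(p)+O(\omega(\delta(z))),\qquad\nabla^2\rho(z)=O(\omega(\delta(z))/\delta(z)),
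\end{equation}
where $p$ is any boundary point closest to $z$.}

We use a Legendre transform of convolutions, a device of Kiselman and Demailly (\cite{Kis}, \cite{Dem2}). Let $\chi$ be a smooth radial probability density with compact support in the unit ball. The function
$$\Phi(z,\tau)=-\int\log\delta(z+e^\tau v)\,\chi(v)\,dv$$
is smooth and plurisubharmonic on the pseudoconvex domain $\{(z,\tau)\in D\times\CC:\Re\tau<\log\delta(z)\}$. It does not depend on $\Im\tau$, so it is convex in $s=\Re\tau$. For $s<0$ let
$$\psi(s)=-\int\log(1+e^s\Re v_1)\chi(v)\,dv=\sum_{k\ge1}\frac{e^{2ks}}{2k}\int(\Re v_1)^{2k}\chi(v)\,dv.$$
Then $\psi',\psi''>0$. Put $\gamma=\psi'(-2)$. By Kiselman's minimum principle \cite{Kis},
$$U_0(z)=\inf_{s<\log\delta(z)}(\Phi(z,s)-\gamma s)$$
is plurisubharmonic on $D$. The inequality $\Phi(z,s)\ge-\log\delta(z)$ and the choice $s=\log\delta(z)-2$ show that $U_0+(1+\gamma)\log\delta$ is bounded.

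Let $\eps=\delta(z)$ be small, and put $\ell(\xi)=1+\Re\langle\xi,\nu(p)\rangle$. Within distance $4\eps$ of $p$, the boundary is a graph of height $O(\eps\omega(\eps))$ over its tangent plane. Thus $\delta(z+\eps\xi)/\eps=\ell(\xi)+O(\omega(\eps))$ for $\|\xi\|<1$. Letting derivatives fall on $\chi$, we get
$$\Phi(z+\eps\xi,s+\log\eps)+\log\eps=-\log\ell(\xi)+\psi(s-\log\ell(\xi))+O(\omega(\eps))$$
in the $C^3$ norm on $\{\|\xi\|\le1/4,\ -3\le s\le-1\}$. After subtraction of $\gamma s$, the main term has a nondegenerate minimum in $s$ at the interior point $\log\ell(\xi)-2$. The minimal value is $-(1+\gamma)\log\ell(\xi)+\gamma'$, where $\gamma'=\psi(-2)+2\gamma$.

By the implicit function theorem, the perturbed function has a nearby critical point in $s$, which depends smoothly on $\xi$. By convexity, this point realizes the infimum defining $U_0$. Hence $U_1=(U_0-\gamma')/(1+\gamma)$ is smooth near $\partial D$, and
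$$\eps^{-1}e^{-U_1(z+\eps\xi)}=\ell(\xi)+O(\omega(\eps))$$
in the $C^2$ norm near $\xi=0$. This is (\ref{rho}) for $U_1$. To get $U$, compose $U_1$ with a smooth convex function which is constant on $(-\infty,M]$ and is the identity on $[M+2,\infty)$, with $M$ large.
\smallskip

{\it Step 2. Put $u=U\circ\varphi$ and $E=\omega(\delta\circ\varphi)\,u_{\zeta\bar\zeta}+\|\varphi'\|^2$. Then, with $dA$ the area measure,}
\begin{equation}\label{E}
\int_\DD E\,\log\frac1{|\zeta|}\,dA\le C.
\end{equation}

Harrington \cite{Har} proved that on a bounded pseudoconvex domain with Lipschitz boundary there is a plurisubharmonic function $\lambda$ with $-b\delta^\alpha\le\lambda\le-\delta^\alpha$, for some $\alpha>0$ and $b\ge1$. Define $\theta\in(0,1)$ by $b\theta^\alpha=1/3$, and take $M>\sup|U+\log\delta|+\log(4/\theta)$. For $\eps>0$ let $\lambda_\eps=M(3\lambda/\eps^\alpha+2)$. Then $\lambda_\eps\le-M$ where $\delta\ge\eps$, and $\lambda_\eps\ge M$ where $\delta\le\theta\eps$. Therefore the two lines of
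$$\Psi_\eps=\begin{cases}\max\{U+\log\eps,\lambda_\eps,-M\}&\text{on }\{\delta>\theta\eps/2\},\\ \lambda_\eps&\text{on }\{\delta<\theta\eps\}\end{cases}$$
agree on the overlap. We have $\Psi_\eps\in PSH(D)$, $-M\le\Psi_\eps\le2M$, and $\Psi_\eps=U+\log\eps$ on $\{\eps<\delta<4\eps\}$. Jensen's formula for $\Psi_\eps\circ\varphi$ gives
$$\frac2\pi\int_{\{\eps<\delta\circ\varphi<4\eps\}}u_{\zeta\bar\zeta}\,\log\frac1{|\zeta|}\,dA\le3M.$$
Multiply by $\omega(4\eps)$ and sum over $\eps=2^{-j}\diam D$, $j\ge0$. By the Dini condition, this bounds the contribution of the first term of $E$. Jensen's formula for $\|\varphi\|^2$ bounds that of the second.
\smallskip

{\it Step 3. There are smooth functions $v:\DD\to\mathbb R$ and $W:\DD\to\CC$ with}
\begin{equation}\label{W}
|v-u|\le C,\qquad|W|^2\le u_{\zeta\bar\zeta}+CE,\qquad\Re W_\zeta\ge v_{\zeta\bar\zeta}-CE.
\end{equation}

Write $X\cdot Y=\sum X_jY_j$ and $\partial U=(U_{z_1},\dots,U_{z_n})$. Fix a smooth map $Z:\CC^n\to\CC^n$ with $\|Z-\nu\|<1/2$ on $\partial D$. Near $\partial D$ put
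$$f=Z\cdot\partial U,\qquad\eta=\partial U/f.$$
By (\ref{rho}), $|f|$ is comparable to $1/\rho$ and $\eta$ is bounded. Also $\eta\cdot Z=1$. Since $U=-\log\rho$, (\ref{rho}) shows that the Levi form $H(X,Y)=\sum U_{z_j\bar z_k}X_j\overline{Y_k}$ satisfies
$$0\le H(Y,Y)\le|f|^2\big(|\eta\cdot Y|^2+C\omega(\delta)\|Y\|^2\big),\quad Y\in\CC^n.$$

We first work at points $\zeta$ with $\varphi(\zeta)$ near $\partial D$, and keep the letters $f,\eta,Z,\delta$ for the compositions with $\varphi$. We have $H(Y,\varphi')=Y\cdot(f\eta)_{\bar\zeta}$ and $H(\varphi',\varphi')=u_{\zeta\bar\zeta}$. So the Cauchy--Schwarz inequality for $H$ yields
\begin{equation}\label{CS}
\big|(\eta\cdot Y)f_{\bar\zeta}/f+Y\cdot\eta_{\bar\zeta}\big|^2\le\big(|\eta\cdot Y|^2+C\omega(\delta)\|Y\|^2\big)u_{\zeta\bar\zeta}.
\end{equation}
Note that $Z\cdot\eta_{\bar\zeta}=-\eta\cdot Z_{\bar\zeta}$, that $Z_{\bar\zeta}=O(\|\varphi'\|)$, and that $Z_{\zeta\bar\zeta}=O(\|\varphi'\|^2)$.

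Apply (\ref{CS}) to $Y=e_j-\eta_jZ$, where $e_1,\dots,e_n$ is the standard basis. Here $\eta\cdot Y=0$, and we obtain
\begin{equation}\label{eta}
\|\eta_{\bar\zeta}\|^2\le CE.
\end{equation}
Next take $Y=(1+\|\eta\|^2)Z-\bar\eta$, for which $\eta\cdot Y=1$, and define
$$W=\frac{H(Y,\varphi')}f=\frac{f_{\bar\zeta}}f-\bar\eta\cdot\eta_{\bar\zeta}-(1+\|\eta\|^2)\,\eta\cdot Z_{\bar\zeta},\qquad v=\log|f|-\frac{\|\eta\|^2}2.$$
The first inequality in (\ref{W}) is clear, and the second follows from (\ref{CS}). Moreover, $\Re(f_{\bar\zeta}/f)_\zeta=(\log|f|)_{\zeta\bar\zeta}$ and
$$2\Re(\bar\eta\cdot\eta_{\bar\zeta})_\zeta=(\|\eta\|^2)_{\zeta\bar\zeta}+\|\eta_{\bar\zeta}\|^2-\|\eta_\zeta\|^2.$$
Consequently,
$$\Re W_\zeta\ge v_{\zeta\bar\zeta}+\tfrac12\|\eta_\zeta\|^2-\tfrac12\|\eta_{\bar\zeta}\|^2-C\|\varphi'\|\big(\|\eta_\zeta\|+\|\eta_{\bar\zeta}\|+\|\varphi'\|\big).$$
The term $\frac12\|\eta_\zeta\|^2$ absorbs $C\|\varphi'\|\|\eta_\zeta\|$ at the cost of a multiple of $\|\varphi'\|^2$. Then (\ref{eta}) gives the third inequality in (\ref{W}).

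To pass to the whole disc, observe that $v=V\circ\varphi$ and $W=\sum(\beta_k\circ\varphi)\overline{\varphi_k'}$. The functions $V$ and $\beta_k$ are smooth on the part of $D$ near $\partial D$ and do not depend on $\varphi$. Extend them to $D$ by means of a fixed cut-off function equal to $1$ near $\partial D$. When $\varphi(\zeta)$ lies in a fixed compact subset of $D$, the functions $u,v$ are bounded and $|W|^2$, $W_\zeta$, $v_{\zeta\bar\zeta}$ are $O(\|\varphi'\|^2)$. So (\ref{W}) holds there too.
\smallskip

{\it Step 4. Integration.} For $h\in C(\DD)$ and $t<0$, let $m_h(t)$ be the mean of $h$ over $|\zeta|=e^t$, and let
$$N_h(t)=\frac2\pi\int_{|\zeta|<e^t}h\,\log\frac{e^t}{|\zeta|}\,dA.$$
Then $N_h'(t)=\frac2\pi\int_{|\zeta|<e^t}h\,dA$ and $N_h''=4e^{2t}m_h$. For smooth $h$ we also have $N_{h_{\zeta\bar\zeta}}=m_h-h(0)$. By (\ref{E}), $0\le N_E\le C$.

With the constant $C$ of (\ref{W}), put
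$$y=N_{u_{\zeta\bar\zeta}+CE}=m_u-u(0)+CN_E.$$
This is a nondecreasing convex $C^2$ function. Stokes' formula gives $N'_{W_\zeta}=2m_{\bar\zeta W}$. Hence, by (\ref{W}),
$$|N'_{W_\zeta}|^2\le4e^{2t}m_{|W|^2}\le y'',\qquad m_v'\le\sqrt{y''}+CN_E'.$$
Let $s<t<0$ and suppose that $y'(s)>0$. Since $|y+u(0)-m_v|\le C$ and $2\sqrt{y''}\le y'+y''/y'$, we get
$$y(t)-y(s)\le C+\int_s^t\sqrt{y''}\le C+\frac{y(t)-y(s)}2+\frac12\log\frac{y'(t)}{y'(s)}.$$
For $q=e^{-y}$ this means that
$$-q'(t)\ge-c\,q'(s),\qquad s<t<0,$$
with $0<c\le1$. The latter inequality is also true if $y'(s)=0$.

Let $T=\log(2\diam D/d)$ and $-T<\tau<0$. Integrating over $s\in(-T,\tau)$ and $t\in(\tau,0)$, and using $q>0$, we find
$$(T-|\tau|)\,q(\tau)\ge c|\tau|\,(q(-T)-q(\tau)).$$
Thus $q(\tau)\ge c|\tau|\,q(-T)/T$. By the Schwarz lemma, $\|\varphi(\zeta)-\varphi(0)\|\le d/2$ for $|\zeta|\le e^{-T}$, and so $y(-T)\le C$. Therefore $q(\log r)\ge c(1-r)/T$ for $r>e^{-T}$. For smaller $r$ the same bound holds because $q$ is nonincreasing. Finally, the geometric mean in the statement is at least $c\,e^{-m_u(\log r)}\ge c\,d\,q(\log r)$.\qed
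\smallskip

{\it Proof of Proposition \ref{green}.} Write $g=g_D$, $g_z=g(z,\cdot)$ and $\mu(t)=t^{1/n}|\log t|^{1-1/n}$. By (\ref{exh}), $D$ is hyperconvex. We need two known facts.

First, $g_z$ is continuous off $z$ and tends to $0$ at $\partial D$. With $d^c$ suitably normalized, $(dd^c\max\{g_z,-T\})^n$ is a probability measure on $\{g_z=-T\}$ for every $T>0$ (Demailly \cite{Dem1}).

Second, if $\psi,v$ are bounded negative plurisubharmonic functions on $D$ and $\psi\to0$ at $\partial D$, then (B\l ocki \cite{Blo1})
\begin{equation}\label{blo}
\int_D|\psi|^n(dd^cv)^n\le n!\,\|v\|_\infty^{n-1}\int_D|v|\,(dd^c\psi)^n.
\end{equation}

We may assume that $\diam D\le1$, so that $g_z\ge\log\|\cdot-z\|$. By \cite{NPT}, Proposition 7, a small multiple $u$ of $\tilde g_D(z_0,\cdot)-1$, with $z_0\in D$ fixed, is a $1$-Lipschitz negative plurisubharmonic exhaustion function. In particular $|u|\le\delta$. Put $D_\tau=\{u<-\tau\}$.

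For $z\in D$ and $d=|u(z)|$ we have
\begin{equation}\label{low}
g_z\ge2u/d^2\quad\text{on }\{\zeta\in D:\|\zeta-z\|\ge d/2\}.
\end{equation}
Indeed, $2u/d^2\le-1/d\le\log(d/2)$ on the sphere $\|\zeta-z\|=d/2$. So the function equal to $\log\|\cdot-z\|$ inside this sphere and to $\max\{\log\|\cdot-z\|,2u/d^2\}$ outside is a competitor for $g_z$.

Next, let $z\ne w$ be points of $D_\tau$, $\tau>0$, and let $\psi\in PSH(D)$ be negative with $\psi\le g_z$ on $\partial D_\tau$. We claim that
\begin{equation}\label{move}
g(z',w')\le g(z,w)-\psi(w)\quad\text{if }\ \|z-z'\|+\|w-w'\|\le\tau\|z-w\|.
\end{equation}
To see this, set $\lambda(\zeta)=\langle\zeta-z,w-z\rangle/\|w-z\|^2$ and
$$\Theta(\zeta)=\zeta+(1-\lambda(\zeta))(z'-z)+\lambda(\zeta)(w'-w).$$
On $D$, both $|\lambda|$ and $|1-\lambda|$ are at most $1/\|z-w\|$. Hence $\Theta(D_\tau)\subset D$. The function equal to $\max\{g_{z'}\circ\Theta+\psi,g_z\}$ on $D_\tau$ and to $g_z$ elsewhere is a competitor for $g_z$. Evaluating it at $w$ proves (\ref{move}).

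Choose $a>0$ with $K\Subset D_{2a}$, and let $z,z',w,w',t$ be as in the statement. We may suppose that $t$ is small. Since $\tilde g_D$ is Lipschitz when the pole stays in a compact set, we may also suppose that $d=|u(z)|$ is small. Then $\|z-w\|\ge a$. As the two pairs can be exchanged, it suffices to show that $g(z',w')\le g(z,w)+C\mu(t)$.

Put $\eps=\min\{d,8t/a\}$. We define a function $\psi$ as follows.

Case 1. If $\eps=d$, let $\psi=\max\{g_z,\log d\}$. Its Monge--Amp\`ere measure is carried by $\{\|\cdot-z\|\le d\}$.

Case 2. If $\eps<d$, let $\psi$ be the upper regularization of the supremum of all $h\in PSH(D)$ with $h\le g_z$ on $D\setminus D_\eps$. It is bounded, since $z\in D_\eps$. It is maximal on $D_\eps$ and equals $g_z$ on $\{u>-\eps\}$.

In both cases $\psi<0$, and $\psi=g_z$ near $\partial D$. So $(dd^c\psi)^n$ has mass $1$ by Stokes' formula, and it is carried by $\{|u|\le2\eps\}$. On this set $|g_w|\le C\eps$, by (\ref{low}) with $w$ in place of $z$. Apply (\ref{blo}) to $v=\max\{g_w,3\log\eps\}$, as in \cite{Her} and \cite{Blo2}. We obtain a point $w^*$ with
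$$\|w^*-w\|\le\eps^3,\qquad|\psi(w^*)|\le C\mu(\eps).$$
For $\tau=\eps^3/a\le d/2$, the constant $-2\tau/d^2$ is admissible in (\ref{move}), by (\ref{low}). Hence
$$g(z,w^*)\le g(z,w)+2\eps/a.$$

It remains to check that $g(z',w')\le g(z,w^*)-\psi(w^*)$. In Case 1 the right-hand side is $0$, because $C\mu(d)<|\log d|$. In Case 2 this is (\ref{move}) for the pair $(z,w^*)$ and $\tau=\eps/2$, which applies since
$$\|z-z'\|+\|w^*-w'\|\le t+\eps^3\le a\eps/4\le\tau\|z-w^*\|.$$
This completes the proof. Note that the argument with $\eps=d$ also gives
\begin{equation}\label{dec}
|g(z,w)|\le C\mu(\delta(z))\quad\text{for $w\in K$ and $z$ near $\partial D$.}
\end{equation}
\qed
\smallskip

{\it Proof of Proposition \ref{ex2}.} We shall modify a product domain near infinitely many of its edges. Each modification depends on a large parameter $k$. It produces a pole at distance $O(k^{-n})$ from the boundary whose Green function at $0$ has absolute value at least $k^{-1-o(1)}$.

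{\it Step 1. An auxiliary function.} Put $A=n+18$, $L=\log k$ and $\sigma=(n+3)L/k$. For $x\in\CC$ and $t\in\mathbb R$ let
$$Y(x)=\frac1{1+e^{-kx}},\qquad\phi(x)=\frac1{1+1/L-x},$$
$$F(x,t)=\frac1k\Big(\log|Y(x)|-1+k^{\,t+2|1-Y(x)|}\Big).$$
If $x$ is a holomorphic function omitting the poles of $Y$ and $t$ is a plurisubharmonic function, then $F(x,t)$ is plurisubharmonic. For $\Re x\le1$ we have $\Re\phi>0$, $|\phi|\le L$ and $|\phi'|\le L^2$. For $\Re x\le0$ we have $|\phi|\le1$.

For large $k$ the following hold.

(a) If $\Re x\le-7$ and $t\le-7$, then $F\le-7$.

(b) If $|Y(x)|\le2$ and $t\le-7$, then $F\le-1/(4k)$.

(c) If $\Re x\ge\sigma$, $k^{-n-2}\le\tau\le1/4$ and $t\le-\tau$, then $F\le-\tau/k$.

(d) If $-2A\le\Re x<1$ and $F<0$, then $|Y(x)|<e$, $t<0$, and
$$\|\nabla_xF\|\le CL,\qquad0<F_t\le CL\,|e^{-\phi(x)}|.$$

Indeed, in (a) and (b) the power of $k$ in $F$ is at most $1/k$, and in (a) we have $|Y|\le2e^{-7k}$. In (c), $|1-Y|\le2k^{-n-3}\le\tau/4$, so $kF\le\tau/4-1+e^{-4\tau}\le-\tau$.

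For (d), put $s=|1-Y|$. The assumptions give
\begin{equation}\label{F}
k^{t+2s}<1-\log|Y|\le3Ak,
\end{equation}
whence $|Y|<e$. If $s\le3/4$, then $1-\log|Y|\le1+4s\le k^{2s}$. If $s>3/4$, then $3Ak\le k^{2s}$. In both cases (\ref{F}) forces $t<0$. From (\ref{F}) and $Y'=kY(1-Y)$ we get
$$\|\nabla_xF\|\le s\big(1+2L|Y|(1-\log|Y|)\big)\le CL,\qquad F_t\le\frac Lk(1-\log|Y|).$$
If $\Re x\ge0$, then $|Y|\ge1/2$, so $F_t\le2L/k\le2L|e^{-\phi}|$. If $\Re x\le0$, then $F_t\le3AL$ and $|e^{-\phi}|\ge1/e$. This proves (d).
\smallskip

{\it Step 2. The domain.} Let $\Delta$ be the interior of the convex hull of $\pm1$, $\pm i$ and the points $p_j=e^{i/j}$, $j\ge1$. Each $p_j$ is a vertex, with angle $\pi/\gamma_j$ for some $\gamma_j\in(1,2)$. Let $f:\Delta\to\DD$ be conformal. Since $\Delta$ is convex, $f'$ is bounded. At the vertices, $1-|f(\zeta)|\le C_j|\zeta-p_j|^{\gamma_j}$. On $B=\Delta\times\DD^{n-1}$ put
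$$u_0(z)=\max\{|f(z_1)|,|z_2|,\dots,|z_n|\}-1.$$

Fix $j$, take $k=k_j$ large, and let $R=e^{-\sqrt L}$. From now on constants may depend on $j$, but not on any of $k_1,k_2,\dots$. Let $\theta_j$ be the unit complex number for which $-\theta_j$ is the direction of the inner bisector at $p_j$. Define
$$x_1=2+\frac{z_1-p_j}{R\theta_j},\qquad x_m=x_1+11z_m\quad(1<m<n),$$
$$x_n=z_n\exp\Big(x_1+\sum_{m<n}\phi(x_m)\Big).$$
These are holomorphic coordinates on the set where $\Re x_m<1$ for all $m<n$. Let $B_j=\{z\in B:\Re x_1>-A\}$. On $\overline{B_j}$ we have $|z_1-p_j|\le CR$ and $\Re x_m>-2A$ for $m<n$. We choose the $k_j\to\infty$ so large that the sets $\overline{B_j}$ are pairwise disjoint and $|z_1-p_j|<4^{-j}$ on $B_j$.

Define, by descending induction,
$$u_n=14(|x_n|-1),\qquad u_m=F(x_m,u_{m+1})\quad(m=n-1,\dots,1),$$
and put
$$v=\max\{u_1,\Re x_1-1,\dots,\Re x_{n-1}-1\}.$$
Let $\Omega_j$ be the open set of points of $B_j$ at which $v$ is defined and negative. Then $v\in PSH(\Omega_j)$. By (d), on $\Omega_j$ all of $u_1,\dots,u_n$ are negative, and $|Y(x_m)|<e$ for $m<n$. So $v$ is defined and continuous on $\overline{\Omega_j}$, and it vanishes on $B_j\cap\partial\Omega_j$.

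On $\Omega_j$, the gradients with respect to $z$ satisfy
$$\|\nabla x_m\|\le\frac CR\quad(m<n),\qquad\|\nabla x_n\|\le\frac{CL^2}R\prod_{m<n}|e^{\phi(x_m)}|.$$
In the chain rule for $u_1$, the last product is cancelled by the $n-1$ factors $F_t$, thanks to (d). Hence $v$ is locally Lipschitz with constant $CL^{n+1}/R$. For large $k$, the function $v_j=RL^{-n-2}v$ is therefore locally $1$-Lipschitz on $\Omega_j$.

On $B\cap\{\Re x_1=-A\}$ we have $\Re x_m\le-7$ for $m<n$, and $|x_n|\le e^{n-A}<1/2$. By (a), $v\le-7$ there. Since $\gamma_j>1$, for large $k$ we get on this set
\begin{equation}\label{glue}
v_j\le-7RL^{-n-2}<-CR^{\gamma_j}\le u_0.
\end{equation}

Let $D_0=(B\setminus\bigcup_jB_j)\cup\bigcup_j\Omega_j$. Put $u=\max\{u_0,v_j\}$ on $\Omega_j$, and $u=u_0$ on the rest of $D_0$. The family $(B_j)$ is locally finite in $B$. So (\ref{glue}) shows that $D_0$ is open and that $u$ is plurisubharmonic. Moreover, $u$ is negative, tends to $0$ at $\partial D_0$, and is locally Lipschitz with a uniform constant. Integrating along a segment to a nearest boundary point, we see that the component $D$ of $D_0$ containing $0$ satisfies (\ref{exh}).
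\smallskip

{\it Step 3. The poles.} Consider the following plane sets:
\begin{align*}
Q&=\{-9<\Re x<1,\ |\Im x|<1\},\qquad Q_+=Q\cap\{\Re x>\sigma\},\\
S&=\{x\in Q:|\Re x|>1/k\ \text{ or }\ \cos(k\Im x)>0\},\\
I&=\{2\sigma\le\Re x\le3\sigma,\ |\Im x|\le1/2\},\qquad E=\{|x+8|\le1/2\}.
\end{align*}
The set $S$ is the rectangle $Q$ with a thin vertical wall removed; the wall has periodic gaps of width $\pi/k$. Thus $S$ is a domain containing $I$ and $E$, and $|Y|\le2$ on $S$.

In the coordinates $x$, let
$$\Pi=Q_+^{n-1}\times(1-k^{-2})\DD,\qquad\Sigma_m=I^{m-1}\times S\times E^{n-1-m}\times\{0\},$$
where $1\le m<n$. These sets lie in $B_j$. Indeed, the angle at $p_j$ exceeds $\pi/2$, $\diam Q<11$, and $|z_n|\le|x_n|$ on $\Pi$. They even lie in $\Omega_j$. On $\Pi$ we have $u_n\le-k^{-2}$, and we apply (c) repeatedly. On $\Sigma_m$, (a) gives $u_{m+1}\le-7$, then (b) gives $u_m\le-1/(4k)$, and then we apply (c) repeatedly.

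Let $\Delta'$ be the convex domain of those $z_1\in\Delta$ for which $\Re x_1<-7$ for every $j$. By (a), $\Delta'\times\{0\}\subset D$. The connected sets $\Delta'\times\{0\},\Sigma_1,\dots,\Sigma_{n-1},\Pi$ meet consecutively, so they all lie in $D$.

Let $a_j\in\Pi$ be the point with coordinates
$$x=(1-L^{-2},\dots,1-L^{-2},1-1/k).$$
If we change only $z_n$, so that $x_n$ becomes $1$, we leave $D$. Since $\phi(1-L^{-2})\ge L-1$, this shows that
\begin{equation}\label{dist}
\delta(a_j)\le e^{n-1}k^{-n}.
\end{equation}

{\it Step 4. The Green function.} Put $G=-g_D(a_j,\cdot)$. We have $g_D\le g_\Pi$. As $\Pi$ is biholomorphic to a polydisc factor by factor, $g_\Pi$ is the maximum of the Green functions of the factors. Away from the corners, the absolute value of the Green function of the rectangle $Q_+$ is at least a constant times the product of the two boundary distances. So $-g_{Q_+}(1-L^{-2},\cdot)\ge c\sigma L^{-2}$ on $I$. The last factor contributes $\log(1+1/k)$ at $x_n=0$. Hence
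\begin{equation}\label{start}
G\ge c/(kL)\quad\text{on }I^{n-1}\times\{0\}.
\end{equation}

We propagate this bound by chains of discs, using the following consequence of the minimum principle. If $h\ge0$ is superharmonic on a disc of radius $3r$, then its infimum on the concentric disc of radius $2r$ is at least one third of its infimum on that of radius $r$.

We claim that every superharmonic function $h\ge0$ on $S$ satisfies
\begin{equation}\label{wall}
\inf_Eh\ge L^{-C}\inf_Ih.
\end{equation}
Let $J=\{\Re x=-2/k,\ |\Im x|\le1/4\}$. Each point of $J$ can be reached from $I$ by a chain of $O(\log L)$ discs. Namely, move horizontally towards the gap nearest to that point, with radii decreasing geometrically from order $\sigma$ to order $1/k$. Then pass through the gap and reach the point with a bounded number of further discs. Thus $\inf_Jh\ge L^{-C}\inf_Ih$. The harmonic measure of $J$ in the rectangle $Q\cap\{\Re x<-2/k\}$ is bounded below on $E$, uniformly in $k$. This proves (\ref{wall}).

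Starting from (\ref{start}), apply (\ref{wall}) to $G$ in the variable $x_m$ on $\Sigma_m$, for $m=n-1,\dots,1$. We obtain $G\ge k^{-1}L^{-C}$ on $E^{n-1}\times\{0\}$. The points of this set with $x_1=\dots=x_{n-1}$ form a disc of radius $R/2$ in $\Delta'\times\{0\}$. Since $\Delta'$ is convex and contains $\frac12\DD$, a chain of $O(\log(1/R))$ discs joins this disc to the origin. Therefore
$$|g_D(a_j,0)|\ge k^{-1}L^{-C}e^{-C\sqrt L}\ge k_j^{-1-1/j},$$
provided $k_j$ was chosen large enough. Together with (\ref{dist}), this proves the first assertion.

By (\ref{dec}), $\tilde g_D(z,0)\to1$ as $z\to\partial D$. H\"older continuity with exponent $\alpha$ would thus imply $1-\tilde g_D(a_j,0)=O(\delta(a_j)^\alpha)$. By the first assertion, this is false for $\alpha>1/n$.\qed

\begin{thebibliography}{99}

\bibitem{Blo1} Z. B\l ocki, \textit{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

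\bibitem{Blo2} Z. B\l ocki, \textit{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.

\bibitem{Che} B.-Y. Chen, \textit{Bergman kernel and hyperconvexity index}, Anal. PDE 10 (2017), 1429--1454.

\bibitem{Dem1} J.-P. Demailly, \textit{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987), 519--564.

\bibitem{Dem2} J.-P. Demailly, \textit{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in: Contributions to complex analysis and analytic geometry, Vieweg, 1994, 105--126.

\bibitem{DF} K. Diederich, J. E. Forn\ae ss, \textit{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977), 275--292.

\bibitem{DH} K. Diederich, G. Herbort, \textit{Quantitative estimates for the Green function and an application to the Bergman metric}, Ann. Inst. Fourier 50 (2000), 1205--1228.

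\bibitem{Edi} A. Edigarian, \textit{Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample}, arXiv:2610.28833.

\bibitem{Har} P. S. Harrington, \textit{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. 15 (2008), 485--490.

\bibitem{Her} G. Herbort, \textit{The pluricomplex Green function on pseudoconvex domains with a smooth boundary}, Internat. J. Math. 11 (2000), 509--522.

\bibitem{JP} M. Jarnicki, P. Pflug, \textit{Invariant distances and metrics in complex analysis}, de Gruyter, 1993.

\bibitem{Kis} C. O. Kiselman, \textit{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{Lem} L. Lempert, \textit{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{NPT} N. Nikolov, P. Pflug, P. J. Thomas, \textit{Lipschitzness of the Lempert and Green functions}, Proc. Amer. Math. Soc. 137 (2009), 2027--2036; arXiv:0801.4476.

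\end{thebibliography}

\end{document}
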